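# THE BENJAMINI–HOCHBERG PROCEDURE FOR TWO-SIDED TESTS OF EQUICORRELATED NORMAL MEANS

Claude

*Autonomous unpublished manuscript*

The Benjamini–Hochberg (BH) procedure was long conjectured to control the false discovery rate (FDR) for two-sided tests of correlated normal means. Recent counterexamples use unequal correlations. They do not cover the classical case of a common correlation $\rho$, which arises when several treatments are compared with one control. The conjecture is shown here to fail in this case too, for every $0<\rho<1$. As the level $\alpha$ tends to zero, the largest FDR over all numbers of hypotheses and all means is asymptotic to $\kappa_1(\rho)\,\alpha\sqrt{\log(1/\alpha)}$, with an explicit constant $\kappa_1(\rho)>0$. An extension uses the decomposition over $k$-subsets of null hypotheses that underlies the generalized Simes test [*Ann. Statist.* **36** (2008) 337–363], and it gives the corresponding sharp constant for every $k$. Control is also shown to fail at every fixed level $\alpha\le0.05$ when $\rho$ is small. Both failures persist for Studentized many-to-one comparisons.

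**1. Introduction.** Suppose that $X_1,\dots,X_n$ are jointly normal with means $\mu_i$ and unit variances, and that each $H_i:\mu_i=0$ is tested against a two-sided alternative. The BH procedure [2] controls the FDR under independence and under positive regression dependence [3, 12]. This covers one-sided tests with nonnegative correlations. It does not cover two-sided tests, even when all correlations equal the same $\rho>0$, as they do in Dunnett's [5] many-to-one comparisons. In that model the $|X_i|$ are multivariate totally positive of order two (MTP$_2$) if all means vanish, so Simes' inequality holds [11, 15]. The argument breaks down when some means are nonzero.

Reiner-Benaim [10] studied two-sided tests by analysis and simulation, and her findings supported the conjecture that the BH procedure remains valid; see also [1]. Dobriban [4] disproved the conjecture for general correlation matrices. Lei [9] then showed that the largest FDR over all one-factor models is asymptotic to $\alpha\sqrt{\log(1/\alpha)}/(2\sqrt\pi)$. In both constructions the statistics load unequally on the factor. In Lei's, the loading of the true nulls tends to zero while that of the false nulls is one, so the false nulls carry no noise of their own. Recent positive results require correlations that decay [16] or concern the intersection null hypothesis [17]. As far as we know, the equicorrelated case has remained open.

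We settle it in this article. For every $0<\rho<1$, as $\alpha\downarrow0$,

$$
\sup_{n,\mu}\mathrm{FDR}\sim\kappa_1(\rho)\,\alpha\sqrt{\log(1/\alpha)},\qquad
\kappa_1(\rho)=\frac1{2\sqrt{\pi(1-\rho)}}\Bigl(1-\frac{1+\rho}{\sqrt{3+\rho}}\Bigr).\tag{1.1}
$$

Thus no constant-factor reduction of the level restores control. The constant $\kappa_1(\rho)$ is always less than half of the one for general one-factor models.

We also extend (1.1) using an idea of Sarkar [14]. He gives each $k$-subset of the $R$ rejected hypotheses the weight $1/\binom Rk$ and calibrates the critical values by the joint null distribution of $k$ statistics. We carry this out with false null hypotheses present, for all $k\ge1$ at once. Let $S(t)$ be the probability that $k$ given null statistics are all at least $t$ in absolute value, and put $N(t)=\#\{i:|X_i|\ge t\}$.

THE STEPUP PROCEDURE OF ORDER $k$. Define $t_k>\dots>t_n$ by

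$$
S(t_r)=\alpha\binom rk\Big/\binom nk,\tag{1.2}
$$

and put $t_r=t_k$ for $r<k$. Let $R=\max\{r:N(t_r)\ge r\}$, and reject $H_i$ when $|X_i|\ge t_R$. If there is no such $r$, put $R=0$ and reject nothing.

Exactly $R$ hypotheses are rejected. With $V$ the number of false rejections, we study

$$
Q_k=E\Bigl[\binom Vk\Big/\binom Rk\Bigr],
$$

the ratio being zero if $R<k$. For $k=1$, the procedure is the BH procedure and $Q_1$ is the FDR. When all null hypotheses are true, $Q_k$ is the probability of $k$ or more false rejections by the generalized Simes test of [14].

The decomposition expresses $Q_k$ through the conditional density of the common factor, evaluated along the path of the rejection threshold. Positive dependence would make this path monotone. We determine instead how far it can travel in the wrong direction. The idea of letting false nulls steer the threshold is due to [4, 9], and the analysis of large $n$ conditionally on the factor goes back to [7]. What is new here is the limit that the individual noise places on such steering, and a configuration of means that attains this limit.

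Section 2 contains the decomposition and three supporting lemmas. Section 3 determines the worst case of $Q_k$. Fixed levels are treated in Section 4 and Studentized comparisons in Section 5. Section 6 has some final remarks, and the lemmas are proved in the Appendix.

**2. Preliminaries.** Fix $k\ge1$ and $0<\rho<1$. Write

$$
X_i=\mu_i+Y+\sigma\xi_i,\qquad\sigma^2=1-\rho,
$$

where $Y\sim N(0,\rho)$ and the $\xi_i\sim N(0,1)$ are all independent. Let $\phi_w$ be the $N(0,w)$ density, $\phi=\phi_1$ and $\bar\Phi=1-\Phi$. For $t\ge0$, put

$$
b(t,y)=\bar\Phi\Bigl(\frac{t-y}\sigma\Bigr)+\bar\Phi\Bigl(\frac{t+y}\sigma\Bigr),\qquad
f(y\mid t)=\frac{\phi_\rho(y)\,b(t,y)^k}{S(t)}.
$$

Then $S(t)=\int b(t,y)^k\phi_\rho(y)\,dy$, and $f(\cdot\mid t)$ is the density of $Y$ given that $k$ null statistics are all at least $t$ in absolute value. We also use

$$
g(t)=S(t)^{1/k},\qquad a=\alpha^{1/k},\qquad h(t)=n\,g(t)/a.
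$$

The letter $C$ denotes positive constants that depend only on $k$ and $\rho$.

2.1. *Decomposition over subsets of null hypotheses.* For a set $J$ of $k$ true null hypotheses, define

$$
N_J(t,y)=k+\#\{j\notin J:|\mu_j+y+\sigma\xi_j|\ge t\}.
$$

Let $R_J(y)$ be the largest $r\ge k$ with $N_J(t_r,y)\ge r$, and let $T_J(y)=t_{R_J(y)}$.

LEMMA 2.1. (i) *For every Borel set $\mathcal Y$, with the sum taken over all $k$-subsets $J$ of the true null hypotheses,*

$$
E\Bigl[\frac{\binom Vk}{\binom Rk}I(Y\in\mathcal Y)\Bigr]
=\frac{\alpha}{\binom nk}\sum_JE\int_{\mathcal Y}f\bigl(y\mid T_J(y)\bigr)\,dy.\tag{2.1}
$$

(ii) *We always have $N_J(T_J(y),y)\ge h(T_J(y))$. If $N_J(t,y)\ge k\,h(t)$, then $T_J(y)\le t$.*

REMARK 2.1. Formula (2.1) adapts Lemma 2.1 of [14]. For $k=1$ it is the familiar leave-one-out formula, and related formulas appear in [6, 13]. If $T_J(y)$ were nonincreasing in $|y|$, total positivity and the telescoping argument of [14] would bound each integral by one. Nonzero means destroy this monotonicity.

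2.2. *The conditional density of the factor.* Put

$$
v=1+(k-1)\rho,\qquad c=k\rho/v\in(0,1),\qquad w=\rho\sigma^2/v.
$$

LEMMA 2.2. *For all $t\ge0$ and all $y$,*

$$
C^{-1}\le(1+t)\,e^{t^2/(2v)}g(t)\le C,\qquad f(y\mid t)\le Ce^{-(|y|-ct)^2/C}.\tag{2.2}
$$

*Moreover, as $t\to\infty$,*

$$
\sup_y\bigl|f(y\mid t)-\tfrac12\phi_w(|y|-ct)\bigr|\to0.\tag{2.3}
$$

The integral in (2.1) is therefore large only when $T_J(y)$ stays near $|y|/c$ over a long range of $y$.

2.3. *Empirical counts.* Let $\Pi$ be a distribution with an atom $\pi_0>0$ at zero. We say that the means *follow* $\Pi$ if, as $n\to\infty$, their empirical distribution converges weakly to $\Pi$ and the proportion of zero means tends to $\pi_0$. Put $F(t,y)=\int b(t,y+\mu)\,\Pi(d\mu)$.

LEMMA 2.3. *Let $0<t^-(y)<t^+(y)$ be continuous on a compact interval $\mathcal Y$. Suppose that, for every $y\in\mathcal Y$,*

$$
aF(t,y)<g(t)\ \text{ for }0\le t\le t^-(y),\qquad aF(t^+(y),y)>g(t^+(y)).
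$$

*If the means follow $\Pi$, then*

$$
\liminf_{n\to\infty}Q_k\ge\alpha\,\pi_0^k\int_{\mathcal Y}\ \min_{t^-(y)\le t\le t^+(y)}f(y\mid t)\,dy.
$$

LEMMA 2.4. *Let $B(u)=k/2+\#\{j:Z_j\ge u\}$, where the $Z_j$ are finitely many independent nondegenerate normal variables, and let $\bar B(u)=EB(u)$. For $L\ge1$, with probability at least $1-8/L$,*

$$
\bar B(u)/(8L)\le B(u)\le8L\,\bar B(u)\qquad\text{for all }u.
$$

**3. The worst-case error rate.** Define

$$
\tau^2=v(1+c)^2-\sigma^2,\qquad\zeta=\frac{\sqrt{k\rho}\,(1+c)}{\tau}.
$$

Since $v=k\rho+\sigma^2$, we have $\tau^2=k\rho(1+c)^2+\sigma^2c(2+c)$. Hence $0<\zeta<1$.

THEOREM 3.1. *For every $k\ge1$ and $0<\rho<1$,*

$$
\lim_{\alpha\downarrow0}\ \frac{\sup_{n\ge k,\ \mu\in\mathbb R^n}Q_k}{\alpha\sqrt{\log(1/\alpha)}}
=\kappa_k(\rho):=\frac{\sqrt v\,(1-\zeta)}{2\sqrt{\pi(1-\rho)}}>0.
$$

For $k=1$ we have $v=1$, $c=\rho$ and $\tau^2=\rho(3+\rho)$, which gives (1.1).

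Throughout the proof we write

$$
L=\log(1/\alpha),\qquad y_1=\sqrt{2\rho L},\qquad y_0=\zeta y_1,\qquad
t_*=\frac{y_0}c=\frac{v(1+c)}\tau\sqrt{\frac{2L}k}.
$$

With this notation,

$$
\tfrac12\phi_w(0)\,(y_1-y_0)=\kappa_k(\rho)\sqrt L.\tag{3.1}
$$

We will show that the threshold can be held near $|y|/c$ on an interval of length about $y_1-y_0$, and that nothing more can be gained.

3.1. *The lower bound.* Fix $\delta>0$, and fix $\eta>0$ so small that $(1+\eta)\zeta<1-\eta$. We take the nonzero means from the upper tail of a centered normal distribution:

$$
\nu(d\theta)=a^{-1}\phi_{\tau^2}(\theta)\,I(\theta\ge\theta_0)\,d\theta,\qquad\theta_0=(1+\eta)\,\tau\sqrt{2L/k}.
$$

The mass of $\nu$ is $\pi_1\le\exp\{L/k-(1+\eta)^2L/k\}$, which tends to zero. Let $\Pi=(1-\pi_1)\delta_0+\nu$.

Consider $y=-x$ with $(1+\eta)y_0\le x\le(1-\eta)y_1$. All limits below are as $\alpha\downarrow0$, and they are uniform in such $x$. Because $\nu$ is carried by the positive half-line,

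$$
F_1(t)\le F(t,-x)\le F_1(t)+b(t,x),\qquad
F_1(t)=\int\bar\Phi\Bigl(\frac{t+x-\theta}\sigma\Bigr)\nu(d\theta).
$$

The term $b(t,x)$ is negligible. Indeed, by (2.2), uniformly in $t$,

$$
\Bigl\{\frac{a\,b(t,x)}{g(t)}\Bigr\}^k=\frac{\alpha f(x\mid t)}{\phi_\rho(x)}\le Ce^{-L+(1-\eta)^2L}\to0.
$$

Let $\Theta\sim N(0,\tau^2)$ be independent of $\xi\sim N(0,1)$. Then

$$
aF_1(t)=\Pr\{\Theta+\sigma\xi\ge t+x,\ \Theta\ge\theta_0\},
$$

and $\Theta+\sigma\xi$ has variance $v(1+c)^2$. Put $m_t=(t+x)/(1+c)$, so that $m_t-t=(x-ct)/(1+c)$.

Suppose first that $0\le t\le x/c-\delta$. Then $m_t^2-t^2\ge c\delta x/(1+c)^2$. Since $aF_1(t)\le e^{-m_t^2/(2v)}$, (2.2) gives

$$
\frac{aF_1(t)}{g(t)}\le C(1+x/c)\exp\Bigl\{-\frac{c\delta x}{2v(1+c)^2}\Bigr\}\to0.
$$

Now let $t=x/c+\delta$. Given $\Theta+\sigma\xi=u\ge t+x$, the variable $\Theta$ is normal with mean

$$
\frac{u\tau^2}{v(1+c)^2}\ge\frac{(1+\eta)\,t_*\tau^2}{v(1+c)}=\theta_0.
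$$

Hence $aF_1(t)\ge\frac12\bar\Phi(m_t/\sqrt v)$. Here $t-m_t=c\delta/(1+c)$, so Mills' ratio and (2.2) give

$$
\frac{aF_1(t)}{g(t)}\ge C^{-1}e^{(t^2-m_t^2)/(2v)}\to\infty.
$$

For small $\alpha$, Lemma 2.3 therefore applies with $t^\pm=x/c\pm\delta$. By (2.3),

$$
\liminf_{n\to\infty}Q_k\ge\alpha\bigl\{\tfrac12\phi_w(c\delta)-o(1)\bigr\}\bigl\{(1-\eta)y_1-(1+\eta)y_0\bigr\}.
$$

Divide by $\alpha\sqrt L$, let $\alpha\downarrow0$, and then let $\delta,\eta\downarrow0$. By (3.1), this proves the lower bound.

3.2. *The upper bound.* Since $\Pr\{|Y|>y_1\}\le\alpha$, Lemma 2.1 gives

$$
Q_k\le\alpha+\alpha\max_JE\int_{-y_1}^{y_1}f\bigl(y\mid T_J(y)\bigr)\,dy.\tag{3.2}
$$

(If there is no such $J$, then $Q_k=0$.) Fix $J$ and $0<\eta<1$, and write $T=T_J$ and $W=\log L$. The estimates below hold for large $L$. They may depend on $k$, $\rho$ and $\eta$, but not on $n$, $\mu$ or $J$.

*Step 1: reduction to a length.* Consider the random set

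$$
\mathcal E=\bigl\{y:\ \eta\sqrt L\le|y|\le y_1,\ \ \bigl||y|-cT(y)\bigr|\le W\bigr\}.
$$

On $\mathcal E$ we have $T(y)\ge\eta\sqrt L/2$. By (2.2) and (2.3),

$$
\int_{-y_1}^{y_1}f(y\mid T(y))\,dy\le C\eta\sqrt L+o(1)+\bigl\{\tfrac12\phi_w(0)+o(1)\bigr\}|\mathcal E|,\tag{3.3}
$$

where $|\mathcal E|$ is the Lebesgue measure of $\mathcal E$.

*Step 2: only one sign of the factor contributes.* For $t>0$ we can write $N_J(t,y)=A(t-y)+B(t+y)$, where

$$
A(u)=\frac k2+\#\{j\notin J:\mu_j+\sigma\xi_j\ge u\},\qquad
B(u)=\frac k2+\#\{j\notin J:\mu_j+\sigma\xi_j\le-u\}.
$$

Both functions are nonincreasing. Call $y$ *upper* if $A(T(y)-y)\ge h(T(y))/2$, and *lower* if $B(T(y)+y)\ge h(T(y))/2$. By Lemma 2.1(ii), every $y$ is of at least one of these types. Also, by (2.2),

$$
h(t+d)\le C\,h(t)\,e^{-td/v},\qquad t,d\ge0.\tag{3.4}
$$

Let $y\in\mathcal E$ be upper, and let $y'\ge y+1$. Then

$$
N_J(T(y)+1,y')\ge A(T(y)-y)\ge h(T(y))/2\ge k\,h(T(y)+1).
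$$

Lemma 2.1(ii) gives $T(y')\le T(y)+1$. The same conclusion holds if $y\in\mathcal E$ is lower and $y'\le y-1$. In either case, if $y'$ also belongs to $\mathcal E$, then

$$
|y'|\le cT(y')+W\le|y|+2W+1.\tag{3.5}
$$

It follows that the positive upper points of $\mathcal E$ form a set of diameter at most $2W+1$. So do the negative lower points.

Let $\mathcal E^+$ consist of the positive lower points of $\mathcal E$, and $\mathcal E^-$ of the negative upper points. If $y\in\mathcal E^+$ and $y'\in\mathcal E^-$, then (3.5) applies in both directions. So if both sets are nonempty, each has diameter at most $4W+2$. In all cases,

$$
|\mathcal E|\le\max(|\mathcal E^+|,|\mathcal E^-|)+O(W).\tag{3.6}
$$

*Step 3: the threshold cannot keep pace below $y_0$.* Suppose that the conclusion of Lemma 2.4 holds for both $A$ and $B$. This has probability at least $1-16/L$. We claim that then

$$
\bigl|\mathcal E^+\cap[0,(1-\eta)y_0]\bigr|=O(W).\tag{3.7}
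$$

The corresponding statement for $\mathcal E^-$ follows by symmetry.

For real $x$ and $d,q\ge0$,

$$
\bar\Phi(x+d)=\int_x^\infty\phi(z)e^{-dz-d^2/2}\,dz\ge e^{-qd-d^2/2}\{\bar\Phi(x)-\bar\Phi(q)\}.
$$

Apply this to each term of $\bar B(u)=k/2+\sum_{j\notin J}\bar\Phi((u+\mu_j)/\sigma)$, and use $\bar\Phi(q)\le\frac12e^{-q^2/2}$. We obtain

$$
\bar B(u+\sigma d)\ge\tfrac12e^{-qd-d^2/2}\,\bar B(u)\qquad\text{whenever }e^{-q^2/2}\le\bar B(u)/n.\tag{3.8}
$$

Take $y$ in the set in (3.7), and put $t=T(y)$ and $u=t+y$. Then $\eta\sqrt L/2\le t\le(1-\eta/2)t_*$ and $\bar B(u)\ge h(t)/(16L)$. By (2.2),

$$
-2\log\frac{\bar B(u)}n\le\frac{t^2}v-\frac{2L}k+O(\log L).
$$

Put $\gamma=\sigma/\{v(1+c)\}$. The definition of $t_*$ says that $2L/k=(v^{-1}-\gamma^2)t_*^2$. Therefore

$$
\frac{t^2}v-\frac{2L}k=\gamma^2t^2-(v^{-1}-\gamma^2)(t_*^2-t^2)\le\gamma^2t^2-\frac{\eta L}k.
$$

Choose $\gamma'\in(0,\gamma)$ with $(\gamma^2-\gamma'^2)t_*^2\le\eta L/(2k)$. This choice does not depend on $L$, and (3.8) holds with $q=\gamma't$.

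Since $1/(cv)=\gamma(1+1/c)/\sigma$ and $\gamma'<\gamma$, there is a fixed $s\in(0,1/c)$ such that

$$
\varepsilon:=\frac sv-\frac{\gamma'(1+s)}\sigma>0.
$$

Use (3.8) with $d=(1+s)\Delta/\sigma$, together with (3.4) and Lemma 2.4. For $\Delta\ge0$, this gives

$$
\frac{N_J(t+s\Delta,\ y+\Delta)}{h(t+s\Delta)}\ge\frac{B(u+(1+s)\Delta)}{h(t+s\Delta)}
\ge\frac1{CL^2}\exp\Bigl\{\varepsilon t\Delta-\frac{(1+s)^2\Delta^2}{2\sigma^2}\Bigr\}.
$$

There is a fixed $\varepsilon'>0$ such that the exponent is at least $\varepsilon t/2$ whenever $1\le\Delta\le\varepsilon'\sqrt L$. The right side then exceeds $k$, and Lemma 2.1(ii) gives $T(y+\Delta)\le t+s\Delta$. If $y+\Delta$ also belongs to $\mathcal E$, it follows that

$$
y+\Delta\le ct+cs\Delta+W\le y+cs\Delta+2W,
$$

so $\Delta\le2W/(1-cs)$. Thus the set in (3.7) meets each interval of length $\varepsilon'\sqrt L$ in a set of diameter $O(W)$. A bounded number of these intervals cover $[0,y_0]$, which proves (3.7).

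*Step 4: conclusion.* We always have $|\mathcal E|\le2y_1$. Hence (3.6) and (3.7) give

$$
E|\mathcal E|\le y_1-(1-\eta)y_0+o(\sqrt L).
$$

Insert this in (3.3) and (3.2), divide by $\alpha\sqrt L$, and let $\alpha\downarrow0$ and then $\eta\downarrow0$. By (3.1), this proves the upper bound and the theorem. $\square$

REMARK 3.1. Direct algebra gives

$$
2\sqrt\pi\,\kappa_1(\rho)=\frac{\sqrt{1-\rho}\,(2+\rho)}{3+\rho+(1+\rho)\sqrt{3+\rho}}<\frac12,
$$

which is the comparison with [9] stated in Section 1. In the least favorable configurations of Section 3.1, all nonzero means have the same sign, and their proportion tends to zero with $\alpha$.

**4. Conventional levels.** Theorem 3.1 does not say at which level the failure begins. We now take $k=1$ and show that it has begun by $\alpha=0.05$. A single nonzero value of the means suffices.

THEOREM 4.1. *Let $0<\alpha\le0.05$, and put*

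$$
\lambda=1/\alpha,\qquad\ell=3\lambda/2,\qquad\theta=\ell^2,\qquad\epsilon=2\lambda e^{-\ell}.
$$

*If the means follow $\Pi=(1-\epsilon)\delta_0+\epsilon\,\delta_{\theta\sqrt\rho}$, then the BH procedure satisfies*

$$
\liminf_{\rho\downarrow0}\ \liminf_{n\to\infty}\mathrm{FDR}\ge\alpha\,(1+\ell^{-6})>\alpha.
$$

PROOF. Note that $\ell\ge30$. Put $U=\ell/4$ and $\bar\beta=1.02/\ell$, and define

$$
K(\beta,z)=e^{-\beta^2/2}\cosh\beta z,\qquad\Psi(\beta,z)=(1-\epsilon)K(\beta,z)+\epsilon K(\beta,z+\theta).
$$

The kernel $K$ also appears in [9].

*Step 1: the equation $\Psi=\lambda$.* Let $|z|\le U$, so that $|z|\le\theta/120$. We have $\Psi(0,z)=1<\lambda$. Since $\bar\beta(z+\theta)\ge\ell+0.3$, we also have $\Psi(\bar\beta,z)>\lambda$.

Let $\beta\in(0,\bar\beta)$ be any root of $\Psi(\beta,z)=\lambda$, and put

$$
m=(1-\epsilon)\sinh\beta z,\qquad M=\epsilon\sinh\beta(z+\theta).
$$

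Since $|\beta z|\le0.255$, we have $\cosh\beta z\le1.04$ and $|m|\le1.011\,\beta|z|\le0.26$. The equation then gives $M\ge\lambda-1.04-\epsilon\ge0.94\lambda$, and so $M+m\ge0.92\lambda$. Because $M\le\lambda e^{\beta(z+\theta)-\ell}$, it also gives $\beta\ge0.98/\ell$.

At the root,

$$
\partial_z\Psi=e^{-\beta^2/2}(M+m)\,\beta,\qquad\partial_\beta\Psi=e^{-\beta^2/2}(M+m)\,D,
$$

where

$$
D=\theta+z-\frac{\theta m}{M+m}-\frac{\lambda\beta e^{\beta^2/2}}{M+m}.
$$

The first fraction has the sign of $z$, and its absolute value is at most $1.7|z|$. The second lies in $(0,0.04)$. Hence $0.99\,\theta\le D\le1.01\,\theta$.

Every root is therefore an upcrossing, so there is a unique root $\beta(z)$ in $(0,\bar\beta)$. It is differentiable, with $\beta'(z)=-\beta(z)/D(z)$. For $0\le u\le U$, the same bounds give

$$
D(u)\ge\theta-0.7u-0.04,\qquad D(-u)\le\theta+0.7u.\tag{4.1}
$$

*Step 2: the limit $\rho\downarrow0$.* Put $t=\beta/\sqrt\rho$. Then $(t\mp z\sqrt\rho)/\sigma=t+d$, where $d=\sqrt\rho\,(\beta/2\mp z)+O(\rho^{3/2})$. The normal hazard rate at $x\ge-1$ is $x+O(1)$, so

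$$
\log\bar\Phi(t+d)-\log\bar\Phi(t)=-td+O(|d|).
$$

Consequently $b(t,z\sqrt\rho)/g(t)\to K(\beta,z)$ and $F(t,z\sqrt\rho)/g(t)\to\Psi(\beta,z)$, uniformly for $0\le\beta\le\bar\beta$ and bounded $z$.

Fix a small $\delta>0$. For all small $\rho$, Lemma 2.3 applies on $|y|\le U\sqrt\rho$ with $t^\pm=\{\beta(z)\pm\delta\}/\sqrt\rho$, where $z=y/\sqrt\rho$. Letting $\rho\downarrow0$ and then $\delta\downarrow0$, we obtain

$$
\liminf_{\rho\downarrow0}\liminf_{n\to\infty}\mathrm{FDR}\ge\alpha(1-\epsilon)\,\mathcal I,\qquad
\mathcal I=\int_{-U}^UK(\beta(z),z)\,\phi(z)\,dz.\tag{4.2}
$$

*Step 3: the integral $\mathcal I$.* With $\beta=\beta(z)$, let

$$
H(z)=\tfrac12\{\Phi(z-\beta)+\Phi(z+\beta)\},\qquad
j(z)=\frac{\beta^2e^{-\beta^2/2}}{D(z)}\cdot\frac{\sinh\beta z}{\beta z}.
$$

Differentiation gives $H'(z)=\phi(z)\{K(\beta(z),z)+z\,j(z)\}$. Therefore

$$
\mathcal I=H(U)-H(-U)+\int_0^Uu\,\{j(-u)-j(u)\}\,\phi(u)\,du.\tag{4.3}
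$$

By Step 1, $0.94\,\ell^{-4}\le j(z)\le1.07\,\ell^{-4}$, and

$$
\log\frac{\beta(-u)}{\beta(u)}=\int_{-u}^u\frac{dz}{D(z)}\ge\frac{2u}{1.01\,\theta}.
$$

The derivative of $\log(\beta^2e^{-\beta^2/2})$ with respect to $\log\beta$ is at least $1.99$, and $\sinh x/x$ increases with $|x|$. Together with (4.1), this gives

$$
\log\frac{j(-u)}{j(u)}\ge\frac{3.94u}\theta-\frac{1.4u+0.04}{0.99\,\theta}\ge\frac{2.5u-0.05}\theta.
$$

Hence $j(-u)-j(u)\ge j(u)(2.5u-0.05)/\theta$. Since $\int_0^Uu^2\phi(u)\,du\ge0.49$ and $\int_0^\infty u\,\phi(u)\,du\le0.4$, the integral in (4.3) is at least

$$
\ell^{-6}\,(0.94\times2.5\times0.49-1.07\times0.05\times0.4)\ge1.1\,\ell^{-6}.
$$

Also $H(U)-H(-U)\ge1-2\bar\Phi(U-\bar\beta)\ge1-e^{-0.9\ell}$. It follows that

$$
(1-\epsilon)\,\mathcal I\ge1+1.1\,\ell^{-6}-e^{-0.9\ell}-3\ell e^{-\ell}.
$$

The function $\ell^6(e^{-0.9\ell}+3\ell e^{-\ell})$ decreases for $\ell\ge30$ and is below $0.01$ at $\ell=30$. The theorem now follows from (4.2). $\square$

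**5. An application.** Consider a one-way normal layout with $n$ treatments, each observed $n_T\ge2$ times, and a control observed $n_C$ times. The standardized treatment-minus-control differences $X_i$ are equicorrelated with $\rho=n_T/(n_T+n_C)$. In practice, two-sided $p$-values $P_i$ are computed from the $t$ statistics $X_i/\hat s$, where $\hat s^2$ is the pooled variance estimate divided by the true variance.

COROLLARY 5.1. *For the BH procedure applied to these $t$ tests, with $n_T$ and $n_C$ fixed,*

$$
\liminf_{\alpha\downarrow0}\ \frac{\sup_{n,\mu}\mathrm{FDR}}{\alpha\sqrt{\log(1/\alpha)}}\ge\kappa_1(\rho).
$$

*For each $\alpha\le0.05$, the FDR exceeds $\alpha$ for some $n$ and $\mu$ whenever $n_C/n_T$ is sufficiently large.*

PROOF. As $n\to\infty$, the degrees of freedom tend to infinity and $\hat s\to1$ in probability. Given $Y=y$, the proportion of $p$-values with $P_i\le2\bar\Phi(t)$ therefore has the same limit as $N(t)/n$. The same is true of the corresponding count among the true nulls. For $k=1$, the proof of Lemma 2.3 uses only these two limits, so the lemma holds for the $t$ tests. The arguments of Section 3.1 and Theorem 4.1 then apply unchanged. $\square$

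For equal group sizes, $\rho=1/2$ and $\kappa_1(1/2)\approx0.079$.

**6. Concluding remarks.** A common positive correlation is not enough for FDR control with two-sided tests. The worst-case inflation has the same order as in general one-factor models, with a smaller constant. The reason is visible in Section 3.2. When most rejections lie in the tail toward which the factor pushes, the threshold behaves essentially as it does under positive dependence. The inflation comes from false nulls in the opposite tail. Their own noise limits how fast they can raise the threshold, and this produces the cutoff $y_0$.

These results do not suggest a large error in ordinary use. Theorem 3.1 is asymptotic in $\alpha$ for fixed $\rho$, and $\sqrt{\log(1/\alpha)}$ grows slowly. The parameters in Theorem 4.1 were chosen so that the proof can be checked by hand, and the excess it certifies is extremely small. We have not determined the exact worst case at a fixed pair $(\alpha,\rho)$. In particular, we do not know whether control fails at $\alpha=0.05$ and $\rho=1/2$.

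## APPENDIX

**A.1. Proof of Lemma 2.1.** If $R\ge k$, then $N_J(t_R,Y)\ge N(t_R)\ge R$, so $R\le R_J(Y)$. If every hypothesis in $J$ is rejected, we therefore have $\min_{j\in J}|X_j|\ge t_R\ge T_J(Y)$.

Conversely, suppose that $\min_{j\in J}|X_j|\ge T_J(Y)$. Then $N(T_J(Y))=N_J(T_J(Y),Y)\ge R_J(Y)$. So $R=R_J(Y)$, and every hypothesis in $J$ is rejected. Using (1.2), we get

$$
\frac{\binom Vk}{\binom Rk}=\frac\alpha{\binom nk}\sum_J\frac{I\{\min_{j\in J}|X_j|\ge T_J(Y)\}}{S(T_J(Y))}.
$$

Given $Y$ and $(\xi_j)_{j\notin J}$, the indicator has expectation $b(T_J(Y),Y)^k$. Integrating over $Y$ proves (i).

For $0\le i<k\le r\le n$, we have $r/(kn)\le(r-i)/(n-i)\le r/n$. Thus (1.2) gives

$$
r/k\le h(t_r)\le r.\tag{A.1}
$$

The first assertion of (ii) follows from $N_J(T_J(y),y)\ge R_J(y)$ and (A.1). For the second, put $r=N_J(t,y)$, which lies between $k$ and $n$. Then $h(t_r)\ge r/k\ge h(t)$, so $t_r\le t$. Hence $N_J(t_r,y)\ge r$, and $T_J(y)\le t_r\le t$. $\square$

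**A.2. Proof of Lemma 2.2.** By symmetry it suffices to consider $y\ge0$. Put

$$
u_t(y)=(1+t)^ke^{kt^2/(2v)}\,\phi_\rho(y)\,b(t,y)^k,
$$

and note the identity

$$
\frac{y^2}\rho+\frac{k(t-y)^2}{\sigma^2}=\frac{(y-ct)^2}w+\frac{kt^2}v.\tag{A.2}
$$

For $0\le y\le t$, the bound $b(t,y)\le2\bar\Phi((t-y)/\sigma)$, Mills' ratio and (A.2) give

$$
u_t(y)\le C\Bigl(\frac{1+t}{1+t-y}\Bigr)^ke^{-(y-ct)^2/(2w)}\le C(1+|y-ct|)^ke^{-(y-ct)^2/(2w)}.
$$

For $y\ge t$, we use $b\le1$ and $kt^2/v\le cy^2/\rho$ to get

$$
u_t(y)\le C(1+y)^ke^{-(1-c)y^2/(2\rho)}.
$$

In this second case $|y-ct|\le y$. So in both cases,

$$
u_t(y)\le Ce^{-(y-ct)^2/C}.\tag{A.3}
$$

Mills' ratio and (A.2) also show that $u_t(ct+z)\to C_1\phi_w(z)$ as $t\to\infty$, uniformly for bounded $z$, for some constant $C_1>0$. By dominated convergence,

$$
(1+t)^ke^{kt^2/(2v)}S(t)=2\int_0^\infty u_t(y)\,dy\to2C_1.
$$

The left side is continuous and positive on $[0,\infty)$, which gives the bounds on $g$. Since $f(y\mid t)=u_t(|y|)/(2\int_0^\infty u_t)$, the remaining assertions follow from (A.3) and the locally uniform limit. $\square$

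**A.3. Proof of Lemma 2.3.** Condition on $Y=y\in\mathcal Y$, and write $t^\pm=t^\pm(y)$. Let $N_0(t)$ count the true nulls with $|X_i|\ge t$. By Chebyshev's inequality,

$$
N(t)/n\to F(t,y),\qquad N_0(t)/n\to\pi_0\,b(t,y)
$$

in probability. The counts are monotone in $t$ and the limits are continuous, so the convergence is uniform on $[0,t^+]$. The following statements hold with probability tending to one.

For $r=N(t^+)$, we have $g(t_r)\to aF(t^+,y)>g(t^+)$. So $t_r<t^+$ and $N(t_r)\ge r$, which gives $R\ge r\ge k$ and $t_R<t^+$.

By (A.1), $aN(t_R)/n=aR/n\ge g(t_R)$. Since $g(t)-aF(t,y)$ has a positive minimum on $[0,t^-]$, this forces $t_R>t^-$.

Finally, $V=N_0(t_R)$, and so

$$
\frac{\binom Vk}{\binom Rk}=\frac{\alpha}{S(t_R)}\cdot\frac{\binom Vk}{\binom nk}
=\alpha\,\pi_0^k\,\frac{b(t_R,y)^k}{S(t_R)}+o_P(1).
$$

Integrating over $y$ and applying Fatou's lemma completes the proof. $\square$

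**A.4. Proof of Lemma 2.4.** Let $p$ be the number of variables; the case $p=0$ is trivial. Put $B_0=B-k/2$ and $m(u)=EB_0(u)$. The function $m$ decreases continuously from $p$ to $0$. For each integer $i\ge0$ with $2^iL<p$, choose $u_i$ with $m(u_i)=2^iL$.

The variance of $B_0(u_i)$ is at most its mean. By Chebyshev's inequality, with probability at least $1-\sum_i4/(2^iL)\ge1-8/L$, we have $2^{i-1}L\le B_0(u_i)\le2^{i+1}L$ for all these $i$.

On this event, monotonicity and the bound $B_0\le p$ give $B_0(u)\le\max\{2L,4m(u)\}$ for every $u$. They also give $B_0(u)\ge m(u)/4$ whenever $m(u)\ge L$. Since $B$ and $\bar B$ are both at least $k/2\ge1/2$, the lemma follows. $\square$
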